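\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Et}{\widetilde{\mathbb E}}
\newcommand{\Hh}{\mathbb H}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title{Riesz representation and optimal investment:\\
uniqueness without shape constraints and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Riesz representation of the value function leads to an integral equation
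for the stopping set of the multidimensional optimal investment problem.
Christensen and Salminen proved that this equation has only one convex,
south-west connected solution. We show that no assumption on the shape is
needed: apart from trivial null sets, the stopping set is the only closed
solution on which revenue covers cost. This holds for any number of revenue
and cost factors and for arbitrary drifts of the costs. Uniqueness is obtained
as the limiting case of a global stability estimate. For every candidate set,
the relative residual in the equation is comparable to the error in the value
function plus the squared Hausdorff distance to the stopping set, truncated at
one. Both exponents are optimal. The result also covers perpetual American
puts in uniformly elliptic factor models.
\end{abstract}

\section{Introduction}

Given a diffusion $X$ with generator $\mathcal G$, a discount rate $r>0$ and a
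reward $g\ge0$, the perpetual optimal stopping problem asks for the value
function
\begin{equation}\label{OSP}
V(x)=\sup_\tau\E_x\big(\e^{-r\tau}g(X_\tau);\ \tau<\infty\big)
\end{equation}
and the stopping set $S=\{V=g\}$. In more than one dimension $S$ can seldom be
written down, and one looks instead for an equation that determines it. Let
$G_r$ be the Green kernel with respect to a reference measure $m$, put
$\hat\sigma=(r-\mathcal G)g$, and attach to a candidate set $A$ the function
\begin{equation}\label{VA}
V_A(x)=\int_A G_r(x,y)\hat\sigma(y)\,m(dy)
=\E_x\int_0^\infty \e^{-rt}(\hat\sigma 1_A)(X_t)\,dt .
\end{equation}
In regular problems the Riesz representation of $V$ reads $V=V_S$, so $A=S$
solves
\begin{equation}\label{IE}
g(x)=V_A(x)\qquad\text{for all }x\in\partial A .
\end{equation}
Before relying on \eqref{IE} one needs to know whether it has other solutions.
Since it is solved numerically, one also needs to know whether a set that
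nearly solves it is near $S$.

We answer both questions for the optimal investment problem. Here $X$ is a
geometric Brownian motion in $\R_+^d=(0,\infty)^d$ and $g=(R-Q)^+$, where the
revenue $R$ and the cost $Q$ are sums of factors. The problem originates with
McDonald and Siegel \cite{MS}; for its multidimensional versions see
\cite{OS,HO,CI,NR}.

Our starting point is the theorem of Christensen and Salminen
\cite[Theorem 3.5]{CS}. They take $g(x)=(K-\sum x_i)^+$ and drifts
$\mu_i\le r$. They prove that $S$ is the only solution of \eqref{IE} among the
nonempty closed subsets of $\{\sum x_i<K\}$ that are convex and south-west
connected, the latter meaning that $x\in A$ and $y\le x$ imply $y\in A$. The
proof follows the scheme of Peskir \cite{Pe}. It uses that $\hat\sigma>0$ on
the candidate, which is automatic if all $\mu_i\ge0$ but not otherwise.

Later uniqueness theorems also restrict the candidates. Christensen, Crocce,
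Mordecki and Salminen \cite[Theorem 2.5]{CCMS} treat general diffusions. They
work in a class of sets that contains $S$, on whose members $\hat\sigma>0$, and
whose members satisfy pairwise inclusion conditions. These conditions imply in
particular that every candidate meets $S$. Dammann and Ferrari
\cite[Theorem 5.11]{DF}, building on \cite{DFF}, treat two independent revenue
factors and a constant cost. They obtain uniqueness among continuous decreasing
boundaries lying in $\{\hat\sigma\ge0\}$. None of these theorems estimates the
error of an approximate solution. Egami and Koike \cite{EK} recently gave an
error bound of a different kind, a duality gap. It is defined for sets already
known to lie in $S$, and it involves a supremum over the whole state space.

Our main result, Theorem \ref{main}, goes further in three respects.
\begin{enumerate}[(a)]
\item A candidate may be any closed subset of $\{Q\le R\}$ that is not
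contained in $\{Q=R\}$. It need not be convex, monotone or connected, it need
not meet $S$, and $\hat\sigma$ may change sign on it. The excluded subsets of
$\{Q=R\}$ solve \eqref{IE} trivially, so all closed solutions in $\{Q\le R\}$
are found.
\item There may be any number of correlated revenue and cost factors, and the
drifts of the costs are arbitrary. This contains the models of \cite{CS} and
\cite{DF}. It also contains cases where $S$ itself is not south-west connected.
\item Uniqueness is quantitative. If $\res(A)$ denotes the relative residual in
\eqref{IE} and $\mathbf d$ the truncated Hausdorff distance in logarithmic
coordinates, then for every candidate
\[
c\,\res(A)\ \le\ \sup\frac{|V_A-V|}{R}+\mathbf d(A,S)^2\ \le\ C\res(A).
\]
Moreover, investing at the first entrance into $A$ loses at most
$C\res(A)R$. None of the exponents can be improved.
\end{enumerate}
We know of no earlier estimate of type (c) for a multidimensional equation of
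the form \eqref{IE}, even for convex candidates. Jump processes and finite
horizons, which \cite{CS} also discusses, are not considered here.

Several of our tools come from the theory of the obstacle problem. Quadratic
growth away from the contact set is due to Caffarelli, see \cite{Ca}. Its use
to turn a uniform error $\eps$ into an error $\sqrt\eps$ for the free boundary
appears in Brezzi and Caffarelli \cite{BC} and Nochetto \cite{No}. Proving that
a free boundary is Lipschitz by comparing derivatives goes back to Alt
\cite{Al}; for options on several assets see Laurence and Salsa \cite{LS}.
Known stability results for contact sets, such as \cite{BC,SS}, compare
solutions of obstacle problems. In our situation $V_A$ is not known to majorize
$g$ or to be excessive, even approximately, and most of the work consists in
proving this. A related difficulty occurs in the uniqueness problem for
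quadrature domains, see Gustafsson \cite{Gu}.

Section \ref{sec:riesz} introduces a normalized stopping problem and its Riesz
representation. Section \ref{sec:invest} reduces the investment problem to it
and proves the main theorem. Section \ref{sec:put} concerns the American put.
The auxiliary results are proved in the appendix.

\section{The Riesz representation in a normalized problem}\label{sec:riesz}

\subsection{Diffusions with a translation invariant coordinate}

Write points of $\R^d$, $d\ge1$, as $z=(\theta,\xi)\in\R^{d-1}\times\R$. The
direction $e_d$ of the $\xi$-axis is called vertical. Consider
\[
L=\frac12\sum_{i,j=1}^d a_{ij}\partial_{ij}+\sum_{i=1}^d b_i\partial_i-\kappa
\]
under the following hypothesis.
\begin{enumerate}
\item[(H)] The coefficients depend on $\theta$ only. They are smooth and
bounded, with bounded derivatives of all orders. The matrix $a$ is symmetric,
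and $a\ge\lambda\,\mathrm{Id}$, $\kappa\ge\kappa_0$ for some
$\lambda,\kappa_0>0$.
\end{enumerate}
Let $Z$ be the diffusion with generator $L+\kappa$, and $\Et_z$ the
corresponding expectation. Put
\[
D_t=\exp\Big(-\int_0^t\kappa(Z_s)\,ds\Big),\qquad
P_t\phi(z)=\Et_z\big(D_t\phi(Z_t)\big),\qquad
G\phi=\int_0^\infty P_t\phi\,dt .
\]
Expressions $D_\tau\phi(Z_\tau)$ are $0$ on $\{\tau=\infty\}$. The supremum
norm is $\|\cdot\|$. The letters $c,C$ denote positive constants that may
change from line to line. They depend on $L$ only, and never on a candidate
set.

We use five classical facts. In them, and later, functions to which $L$ is
applied belong to $W^{2,2d}_{\rm loc}$ of the open set in question, and
relations involving $L$ hold almost everywhere.
\begin{enumerate}
\item[(T1)] \emph{Maximum principle.} Let $O$ be open, possibly unbounded, with
exit time $\tau$. If $w$ is bounded and continuous on $\overline O$ and
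$Lw\ge0$ in $O$, then
$w(z)\le\Et_z(D_\tau w(Z_\tau))\le\sup_{\partial O}w^+$ for $z\in O$, with
$\sup\emptyset=0$. This is the It\^o--Krylov formula \cite[Section 2.10]{Kr} on
an exhaustion of $O$, combined with $D_t\le\e^{-\kappa_0t}$.
\item[(T2)] \emph{Potentials.} For bounded Borel $\phi$ we have
$G\phi\in W^{2,2d}_{\rm loc}$, $LG\phi=-\phi$ and
$\|G\phi\|_{C^{1,1/2}(\R^d)}\le C\|\phi\|$. This follows from
\cite[Theorems 9.15, 9.11, 7.26]{GT} and the It\^o--Krylov formula.
\item[(T3)] \emph{Harnack's inequality.} If $\rho\le1$, and $w\ge0$,
$|Lw|\le N$ in the ball $B(z,2\rho)$, then $w\le C(w(z)+N\rho^2)$ in
$B(z,\rho)$ \cite[Theorems 9.20, 9.22]{GT}.
\item[(T4)] \emph{Interior estimate.} If $\rho\le1$ and $Lw=\phi$ in
$B(z,\rho)$ with $\phi$ smooth, then $w$ is smooth there and
$|\nabla^2w(z)|\le C(\rho^{-2}\|w\|+\|\phi\|_{C^1})$, the norms being taken
over the ball \cite[Theorems 9.19, 6.2]{GT}.
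\item[(T5)] \emph{Gaussian bound.} For $t\le1$ the transition density of $Z$
from $z$ to $z'$ is at most $Ct^{-d/2}\exp(-c|z-z'|^2/t)$
\cite[Chapter 6]{Fr}.
\end{enumerate}

Call a Borel set \emph{$h$-thin} if it meets every vertical segment of length
one in a set of linear measure at most $h$.

\begin{lemma}\label{thin}
If $E$ is $h$-thin and $|\phi|\le1_E$, then $\|G\phi\|\le Ch$. Moreover,
$\|\nabla G\phi\|\le C\|G\phi\|^{1/3}$ whenever $|\phi|\le1$.
\end{lemma}
\noindent The proof is in Section A1.

\subsection{The value function and the stopping set}

Let $\ell(z)=1-\e^\xi$ and $\Hh=\{\xi\le0\}$. The normalized problem is
\begin{equation}\label{norm}
v(z)=\sup_\tau\Et_z\big(D_\tau\ell^+(Z_\tau)\big),\qquad S=\{v=\ell^+\}.
\end{equation}
The role of $\hat\sigma$ is played by
\begin{equation}\label{f}
f=-L\ell=\kappa(\theta)-q(\theta)\e^\xi,\qquad
q=\kappa-\tfrac12a_{dd}-b_d .
\end{equation}
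This function and its derivatives are bounded on every half-space
$\{\xi\le{\rm const}\}$. For a Borel set $A\subseteq\Hh$ put
\[
v_A=G(f1_A),\qquad u_A=v_A-\ell,\qquad u=v-\ell .
\]
By (T2),
\begin{equation}\label{basic}
\|v_A\|_{C^{1,1/2}}\le C,\qquad Lv_A=-f1_A,\qquad Lu_A=f1_{A^c}.
\end{equation}
For $\gamma>0$ define $M$ by $\e^{-M}=\gamma/(1+\gamma)$. We fix $\gamma$ so
small that
\begin{equation}\label{gamma}
L\e^{\gamma\xi}\le0,\qquad L\e^{-\gamma\xi}\le0,\qquad
f>0\ \text{ on }\{\xi\le-M\}.
\end{equation}

\begin{proposition}\label{riesz}
The set $S$ is closed, $\{\xi\le-M\}\subseteq S\subseteq\{\xi<0\}$, and
$v=v_S$.
\end{proposition}
\noindent The proof is in Section A2.

\smallskip
The next lemma will replace the assumption that $f$ is positive on the
candidate. It is a quantitative form of Hopf's boundary point lemma.

\begin{lemma}\label{sign}
There are $\delta_0,f_0>0$, depending only on $L$, with the following property.
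Let $A\subseteq\Hh$ be Borel and $0\le\delta\le\delta_0$, and suppose that
$v_A\ge\ell^+-\delta$ on $\R^d$. Then $f(z)\ge f_0$ at every $z\in\Hh$ with
$u_A(z)\le\delta$. In particular, $f\ge f_0$ on $S$.
\end{lemma}
\noindent The proof is in Section A3.

\begin{proposition}\label{geom}
We have $S=\{\xi\le\beta(\theta)\}$ for a Lipschitz function $\beta$ with
values in $[-M,0)$. Furthermore,
\begin{equation}\label{quad}
c\dist(z,S)^2\le u(z)\le C\dist(z,S)^2,\qquad z\in\Hh .
\end{equation}
\end{proposition}
\noindent The proof is in Section A4. We write $\Lambda$ for a Lipschitz
constant of $\beta$.

\subsection{Idea of the uniqueness proof}

Suppose that $A$ solves the integral equation exactly. Then $v_A=\ell$ on $A$.
As $v_A$ is $C^1$, smooth fit holds at the density points of $A$, where
therefore
\[
\partial_\xi v_A=-\e^\xi\le0,\qquad v_A-\partial_\xi v_A=1 .
\]
Since $L$ commutes with $\partial_\xi$, both left-hand sides are $L$-harmonic
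off $A$. The maximum principle then gives $\partial_\xi v_A\le0$ and
$v_A-\partial_\xi v_A\le1$ everywhere. The first inequality prevents $v_A$ from
decaying as $\xi\to-\infty$, and so forces $A$ to reach deep into $S$. The
second says that $\e^{-\xi}u_A$ is nondecreasing in $\xi$, which leads to
$v_A\ge\ell^+$ and, by Lemma \ref{sign}, to $f>0$ on $A$. Thus the equation
itself supplies the properties that are usually assumed.

For an approximate solution, smooth fit may fail badly on a part of $A$. We
shall see that this part is thin, so that it can be discarded.

\section{Optimal investment problem}\label{sec:invest}

Let $X$ be the geometric Brownian motion on $\R_+^d$ with generator
\[
\mathcal G=\frac12\sum_{i,j=1}^d\Sigma_{ij}x_ix_j
\frac{\partial^2}{\partial x_i\partial x_j}
+\sum_{i=1}^d\mu_ix_i\frac{\partial}{\partial x_i},
\]
where $\Sigma$ is positive definite. Add a constant factor $x_0=K>0$, with
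$\mu_0=0$ and $\Sigma_{0j}=0$. Split $\{0,\dots,d\}$ into two nonempty sets
$I_+$ and $I_-$, and consider \eqref{OSP} with
\[
g=(R-Q)^+,\qquad R(x)=\sum_{i\in I_+}x_i,\qquad Q(x)=\sum_{i\in I_-}x_i .
\]
Our only assumption on the drifts is the usual one for revenues:
\begin{equation}\label{drift}
\mu_i<r\qquad\text{for }i\in I_+ .
\end{equation}
In \eqref{VA} we take
\[
\hat\sigma=(r-\mathcal G)(R-Q)
=\sum_{i\in I_+}(r-\mu_i)x_i-\sum_{i\in I_-}(r-\mu_i)x_i .
\]
The problem of \cite{CS} is the case $I_+=\{0\}$, in which $R\equiv K$ and
\eqref{drift} just says $r>0$. The problem of \cite{DF} has $d=2$ and
$I_-=\{0\}$. Positive weights can be absorbed into the factors. A model in
which all $d+1$ factors are random is brought to the present form by taking a
revenue factor as num\'eraire, as in \cite[Section 3.1]{CS}.

\subsection{Reduction to the normalized problem}

We take the total revenue as num\'eraire.

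\begin{lemma}\label{reduce}
There are an operator $L$ satisfying {\rm(H)} and a diffeomorphism
$x\mapsto z=(\theta,\xi)$ of $\R^d_+$ onto $\R^d$, bi-Lipschitz as a function
of $\log x$, such that $\xi=\log(Q/R)$ and
\[
g=R\,\ell^+,\qquad \hat\sigma=Rf,\qquad V=Rv,\qquad V_A=Rv_A
\]
for all Borel sets $A\subseteq\{Q\le R\}$. Here points and sets are identified
with their images. In particular, the two stopping sets coincide.
\end{lemma}

\begin{proof}
Put $y=\log x$ and $p_i=x_i/R$ for $i\in I_+$. In the variable $y$ the operator
$L\phi=R^{-1}(\mathcal G-r)(R\phi)$ is
\[
\frac12\sum_{j,k}\Sigma_{jk}\partial_{jk}
+\sum_j\Big(\mu_j-\frac{\Sigma_{jj}}2+\sum_{i\in I_+}\Sigma_{ij}p_i\Big)
\partial_j-\kappa,\qquad \kappa=\sum_{i\in I_+}(r-\mu_i)p_i .
\]
The $p_i$ and all their derivatives are bounded, and
$\kappa\ge\min_{I_+}(r-\mu_i)>0$.

Let $\nu=\sum_{i\in I_-}e_i$ if $0\in I_+$, and $\nu=-\sum_{i\in I_+}e_i$ if
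$0\in I_-$. The shift $y\mapsto y+t\nu$ leaves every $p_i$ unchanged and adds
$t$ to $\xi=\log(Q/R)$. Write $y=U\theta+t\nu$, where $U$ is a linear isometry
of $\R^{d-1}$ onto $\nu^\perp$. Then $\xi=t+\chi(\theta)$, where $\chi$ is a
difference of logarithms of sums of exponentials of affine functions. All
derivatives of $\chi$ of order at least one are bounded. Hence
$y\mapsto(\theta,\xi)$ is a bi-Lipschitz diffeomorphism, and $L$ satisfies (H)
in these coordinates. The identities for $g$ and $\hat\sigma$ follow from
$R-Q=R\ell$.

By It\^o's formula, $\e^{-rt}R(X_t)/(R(x)D_t)$ is a stochastic exponential with
bounded integrand. By Girsanov's theorem the process has generator $L+\kappa$
under the measure with this density. Thus, for stopping times $\tau$ and Borel
$\phi\ge0$,
\[
\E_x\big(\e^{-r\tau}(R\phi)(X_\tau);\,\tau\le n\big)
=R(x)\,\Et_z\big(D_\tau\phi(Z_\tau);\,\tau\le n\big).
\]
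Letting $n\to\infty$ gives $V=Rv$. Taking deterministic times and
$\phi=f^\pm1_A$ shows that \eqref{VA} converges absolutely and equals $Rv_A$.
\end{proof}

\subsection{Uniqueness and stability for the integral equation}

Let $\mathcal A$ be the family of all relatively closed sets
$A\subseteq\R_+^d$ such that $Q\le R$ on $A$ and $Q<R$ at some point of $A$.
Boundaries are taken relative to $\R_+^d$. For $A\in\mathcal A$ define
\[
\eps(A)=\sup_{\partial A}\frac{|V_A-g|}{R},\qquad
\eta(A)=\sup_A\frac gR\in(0,1],\qquad
\res(A)=\min\Big\{1,\frac{\eps(A)}{\eta(A)}\Big\}.
\]
These quantities do not involve $V$ or $S$. We have $\eta(A)=1$ as soon as
$Q/R$ takes arbitrarily small values on $A$, as it does for the candidates of
\cite{CS}. Let $\mathbf d(A,S)$ be the minimum of $1$ and the Hausdorff
distance between $\log A$ and $\log S$. Finally, let $\tau_A$ be the first
entrance time of $A$ and
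\[
J_A(x)=\E_x\big(\e^{-r\tau_A}g(X_{\tau_A});\ \tau_A<\infty\big).
\]

\begin{thm}\label{main}
Assume \eqref{drift}. There are constants $c,C>0$, depending only on the
parameters of the model, such that the following holds for every
$A\in\mathcal A$.
\begin{enumerate}[\rm(i)]
\item $A$ solves the integral equation \eqref{IE} if and only if $A=S$.
\item The residual and the error are comparable:
\[
c\,\res(A)\le\Big\|\frac{V_A-V}{R}\Big\|+\mathbf d(A,S)^2\le C\res(A).
\]
\item The loss from investing at $\tau_A$ satisfies
$0\le V-J_A\le C\res(A)\,R$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{reduce} it suffices to treat the normalized problem, and from now
on we use nothing about $L$ except (H). Thus $A\subseteq\Hh$ is closed,
\[
\eps(A)=\sup_{\partial A}|u_A|,\qquad \eta:=\eta(A)=\sup_A\ell>0,\qquad
j_A:=J_A/R=\Et_\cdot\big(D_{\tau_A}\ell(Z_{\tau_A})\big),
\]
and distances may be measured in the variable $z$. Part (i) follows from (ii)
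and Proposition \ref{riesz}.

The lower bound in (ii) is trivial if $\mathbf d(A,S)=1$. Otherwise $A$
contains points with arbitrarily negative $\xi$, so $\eta=1$. By \eqref{quad}
we then have on $\partial A$
\[
|u_A|\le\|v_A-v\|+u\le\|v_A-v\|+C\,\mathbf d(A,S)^2 ,
\]
as required.

We turn to the upper bounds. The quantities to be estimated are bounded
uniformly in $A$. We may therefore assume $\res(A)<c_*$ for a constant
$c_*\in(0,1)$. It will be decreased finitely many times, and no other constant
depends on it. Fix a number $\eps$ with
\[
\eps(A)<\eps<c_*\eta .
\]
Since $\eta\le1$, it is enough to bound $\|v_A-v\|$, $\mathbf d(A,S)^2$ and
$v-j_A$ by $C\eps$ and then to let $\eps\downarrow\eps(A)$. This takes seven
steps.

\medskip\noindent
\emph{Step 1. We have}
\begin{equation}\label{s1}
|u_A|\le\eps\ \text{ on }A,\qquad \|v_A-j_A\|\le\eps,\qquad
-\eps\le v_A\le\min\{v,\eta\}+\eps .
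\end{equation}
The function $u_A$ is bounded on $A$, and $Lu_A=0$ in the interior of $A$,
whose boundary lies in $\partial A$. So (T1) gives the first claim. The strong
Markov property gives $v_A(z)=\Et_z(D_{\tau_A}v_A(Z_{\tau_A}))$, which implies
the second. The third follows because $0\le j_A\le\min\{v,\eta\}$.

\medskip\noindent
\emph{Step 2. There is a constant $\eta_0>0$ such that $\eta\ge\eta_0$.}

By \eqref{s1}, $\|v_A\|\le2\eta$, so $\|\nabla v_A\|\le C\eta^{1/3}$ by Lemma
\ref{thin}. Choose $\eta_0\le1/4$ with $C\eta_0^{1/3}\le1/4$, and suppose that
$\eta<\eta_0$. Then $A$ lies in the slab $\{3/4\le\e^\xi\le1\}$, where
\[
\partial_\xi u_A=\partial_\xi v_A+\e^\xi\ge1/2 .
\]
Since $|u_A|\le\eps$ on $A$, the set $A$ is $4\eps$-thin. Lemma \ref{thin} now
gives $\eta\le\|v_A\|+\eps\le C\eps\le Cc_*\eta$. This is impossible if $c_*$
is small.

\medskip\noindent
\emph{Step 3. With $\delta=\eps^{1/6}$ we have, on all of $\R^d$,}
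\begin{equation}\label{s3}
\partial_\xi v_A\le C\delta,\qquad v_A-\partial_\xi v_A\le1+C\delta .
\end{equation}
Let
\[
E=\{z\in A:|\partial_\xi u_A(z)|>\delta\},\qquad A'=A\setminus E .
\]
The set $A'$ is closed. By \eqref{basic}, $\partial_\xi u_A$ is H\"older
continuous on $\Hh$ with exponent $1/2$ and a constant $N\ge1$ independent of
$A$. Take a vertical unit segment and divide its part in $\Hh$ into at most
$C\delta^{-2}$ intervals of length at most $(\delta/2N)^2$. On an interval that
meets $E$, the derivative $\partial_\xi u_A$ has constant sign and modulus at
least $\delta/2$. The part of such an interval where $|u_A|\le\eps$ therefore
has length at most $4\eps/\delta$. By Step 1, $E$ is $h$-thin with
$h=C\eps\delta^{-3}=C\delta^3$. Since $v_A-v_{A'}=G(f1_E)$, Lemma \ref{thin}
yields
\begin{equation}\label{discard}
\|v_A-v_{A'}\|+\|\nabla v_A-\nabla v_{A'}\|\le C\delta .
\end{equation}
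On $A'$ we thus have $|v_{A'}-(1-\e^\xi)|\le C\delta$ and
$|\partial_\xi v_{A'}+\e^\xi|\le C\delta$. Hence $v_{A'}$ satisfies both
inequalities \eqref{s3} on $A'$.

In the open set $\R^d\setminus A'$ the function $v_{A'}$ is smooth and
$Lv_{A'}=0$. The coefficients of $L$ do not depend on $\xi$, so also
$L\partial_\xi v_{A'}=0$ there. Both functions are bounded and continuous on
$\R^d$. Applying (T1) to $\partial_\xi v_{A'}$ and to
$v_{A'}-\partial_\xi v_{A'}$ extends the two inequalities to $\R^d$. (If $A'$
is empty, then $v_{A'}=0$ and they are trivial.) By \eqref{discard} they carry
over to $v_A$.

\medskip\noindent
\emph{Step 4. The set $A$ meets $\{\xi\le-M-1\}$.}

Suppose it does not. Then $Lv_A=0$ in this half-space. Since $v_A\le2$, (T1)
and \eqref{gamma} give $v_A\le2\e^{\gamma(\xi+M+1)}$ there. Fix a constant
$M'>M+1$ with $2\e^{\gamma(M+1-M')}\le\eta_0/4$. By Step 2 there is a point
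$(\theta,\xi)\in A$ at which $\ell\ge\eta_0/2$, and $-M'<\xi\le0$. Integrating
the first inequality in \eqref{s3} gives
\[
\eta_0/2-\eps\le v_A(\theta,\xi)\le v_A(\theta,-M')+CM'\delta
\le\eta_0/4+CM'\delta .
\]
As $\eps\le\delta\le c_*^{1/6}$, this is impossible if $c_*$ is small.

\medskip\noindent
\emph{Step 5. We have}
\begin{equation}\label{s5}
\dist(z,A\cap S)\le C\sqrt\eps\quad\text{and}\quad v(z)-v_A(z)\le C\eps
\qquad\text{for }z\in S .
\end{equation}
Put $w=v-v_A+\eps$. By Step 1, $w\ge0$ everywhere and $w\le2\eps$ on $A\cap S$.
Also $Lw=f1_A-f1_S-\kappa\eps$. Hence $|Lw|\le C$ on $\R^d$ and, by Lemma
\ref{sign},
\begin{equation}\label{super}
Lw\le-f_01_{A^c}\qquad\text{on }S .
\end{equation}
We claim that there is a constant $C_1$ such that, for $0<\rho\le1$,
\begin{equation}\label{hole}
B(z,2\rho)\subseteq S\ \text{ and }\ \dist(z,A)=\rho
\quad\Longrightarrow\quad\rho\le C_1\sqrt\eps .
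\end{equation}
To see this, let $s(y)=4\rho^2-|y-z|^2$. For an integer $k\ge2$ we have in
$B(z,2\rho)$
\begin{align*}
L(s^k)&=s^{k-2}\Big(2k(k-1)\,(y-z)\cdot a(y-z)
-ks\big(\tr a+2b\cdot(y-z)\big)-\kappa s^2\Big)\\
&\ge s^{k-2}\big(2k(k-1)\lambda|y-z|^2-Ck\rho^2\big),
\end{align*}
with $C$ independent of $k$. Fix $k$ so large that the last expression is
nonnegative for $|y-z|\ge\rho$. Then $\phi=\rho^{2-2k}s^k$ vanishes on
$\partial B(z,2\rho)$ and satisfies $L\phi\ge-C1_{B(z,\rho)}$. The open ball
$B(z,\rho)$ does not meet $A$. So \eqref{super} gives $L(c\phi-w)\ge0$ in
$B(z,2\rho)$ for a small constant $c$, and (T1) gives $w\ge c\phi$. At a point
$y\in A$ with $|y-z|=\rho$ we obtain $2\eps\ge w(y)\ge c\,3^k\rho^2$. This
proves \eqref{hole}.

Now take $\rho=2C_1\sqrt\eps$, and let $c_*$ be so small that
$(3+2\Lambda)\rho\le1$. The set
\[
S_\rho=\{\xi\le\beta(\theta)-2(1+\Lambda)\rho\}
\]
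is connected, and $B(z,2\rho)\subseteq S$ for all $z\in S_\rho$. By
\eqref{hole}, the continuous function $\dist(\cdot,A)$ omits the value $\rho$
on $S_\rho$. By Step 4 it vanishes somewhere on $S_\rho$, because
$S_\rho\supseteq\{\xi\le-M-1\}$. It is therefore less than $\rho$ throughout
$S_\rho$. It follows that every point of $S$ is at distance less than
$(3+2\Lambda)\rho$ from some $y\in A\cap S$. This is the first claim in
\eqref{s5}. The second follows from (T3), applied to $w$ with centre $y$ and
radius $(3+2\Lambda)\rho$.

\medskip\noindent
\emph{Step 6. We have $f\ge f_0$ on $A$.}

By \eqref{s5}, $u_A\ge-C\eps$ on $S$, and in particular on $\{\xi\le-M\}$. By
the second inequality in \eqref{s3},
\[
\partial_\xi\big(\e^{-\xi}u_A\big)
=\e^{-\xi}\big(1-v_A+\partial_\xi v_A\big)\ge-C\delta\,\e^{-\xi}.
\]
Integrating upwards from $\xi=-M$ shows that $u_A\ge-C\delta$ on $\Hh$. Since
also $v_A\ge-\eps$, we get $v_A\ge\ell^+-C\delta$ on $\R^d$. On $A$ we have
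$u_A\le\eps\le\delta$. If $c_*$ is small, Lemma \ref{sign} applies and gives
the claim.

\medskip\noindent
\emph{Step 7. Conclusion.}

In $S^c$ we have $L(v-v_A)=f1_A\ge0$ by Step 6. So (T1) extends the bound
$v-v_A\le C\eps$ from $S$ to $\R^d$. With \eqref{s1} this gives
\[
\|v-v_A\|\le C\eps,\qquad 0\le v-j_A\le C\eps .
\]
For $z\in A$, \eqref{quad} and \eqref{s1} now imply
\[
c\dist(z,S)^2\le u(z)=v(z)-v_A(z)+u_A(z)\le C\eps .
\]
Together with the first part of \eqref{s5}, this shows
$\mathbf d(A,S)^2\le C\eps$.
\end{proof}

\begin{remark}
Step 1 is the usual opening of the scheme in \cite{Pe,CS,CCMS}. Steps 5 and 7
are quantitative counterparts of the two inclusions proved there. Steps 2, 3, 4
and 6 replace the assumptions on the candidate.
\end{remark}

\begin{remark}
Part (i) has no analogue for general rewards, since \eqref{IE} involves $g$
only near $A$. If $g$ is raised above $V$ inside a small ball in $S^c$, the
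stopping set changes, but the old set $S$ still solves the equation.
\end{remark}

\subsection{Sharpness}

The following examples are written in the normalized coordinates. They exist in
every model covered by Theorem \ref{main}. Throughout, $h>0$ is small.

\emph{The value function.} Let $A=\{\xi\le\beta(\theta)-h\}$. Then $\eta(A)=1$,
$v=\ell$ on $\partial A$, and $S\setminus A$ is $h$-thin. Hence
\[
0<\res(A)\le\|v_A-v\|\le Ch .
\]
So the error in the value function is in general not $o(\res(A))$.

\emph{The distance and the loss.} Let $z_h=(0,\beta(0)+h)$ and
$A=S\cup\{z_h\}$. Then $v_A=v$, and by \eqref{quad}
\[
0<\res(A)=u(z_h)=(v-j_A)(z_h)\le C\,\mathbf d(A,S)^2\le Ch^2 .
\]
So the distance is in general not $o(\sqrt{\res(A)})$, and the loss is not
$o(\res(A))$. For $d\ge2$ the same happens with a continuous boundary. Take the
subgraph of $\beta(\theta)+h(1-|\theta|/h')^+$. Its distance to $S$ is of order
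$h$, and the loss at $z_h$ is of order $h^2$. By (T5), $\|v_A-v\|\to0$ as
$h'\to0$. Thus $\res(A)\le Ch^2$ for small $h'$, by the lower bound in (ii).

\emph{The normalization.} If $A=\{z\}$ with $\ell(z)>0$, then $v_A=0$ and
$\eps(A)=\ell(z)$, which can be arbitrarily small. So the division by $\eta(A)$
cannot be omitted. Likewise, every closed subset of $\{Q=R\}$ solves \eqref{IE},
both sides being zero.

\subsection{A stopping set that is not south-west connected}

Let $d=2$ and $I_+=\{0\}$. We show that without the assumption $\mu_i\le r$ the
class of candidates in \cite{CS} need not contain $S$.

Let $V_1$ be the value function of the problem with the first cost factor only,
and let $x_1^*<K$ be its threshold. Fix $x\in\R_+^2$ with $x_1>x_1^*$ and
$x_1+x_2<K$. We use a power function as a majorant, in the manner of \cite{CI}.
Put $\pi_i=x_i/g(x)$ and
\[
H(y)=g(x)\,(y_1/x_1)^{-\pi_1}(y_2/x_2)^{-\pi_2}.
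\]
This function is positive and convex, and its tangent plane at $x$ is
$K-y_1-y_2$. Hence $H\ge g$. Moreover,
\[
\frac{(\mathcal G-r)H}{H}=\frac12\sum_{i,j}\Sigma_{ij}\pi_i\pi_j
+\sum_i\Big(\frac{\Sigma_{ii}}2-\mu_i\Big)\pi_i-r ,
\]
which is negative if $\mu_2$ is large. In that case $V\le H$, and so $x\in S$.
On the other hand, Fatou's lemma gives
$\liminf_{s\downarrow0}V(x_1,s)\ge V_1(x_1)>K-x_1$. Thus $(x_1,s)\notin S$ for
small $s$.

\subsection{An error bound for the numerical solution}

Again let $d=2$ and $I_+=\{0\}$. Let $\varphi$ be continuous on an interval
$[0,\bar s]$, $\bar s>0$. Assume that $\varphi>0$ on $[0,\bar s)$,
$\varphi(\bar s)=0$ and $s+\varphi(s)\le K$. Put
\[
A_\varphi=\{x\in\R_+^2:\ x_1<\bar s,\ x_2\le\varphi(x_1)\},\qquad
T\varphi(s)=K-s-V_{A_\varphi}(s,\varphi(s)).
\]
In \cite{CS} the boundary of $S$ is computed by iterating $T$, without an error
estimate. Here $\eta(A_\varphi)=1$ and
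$K\eps(A_\varphi)=\sup|T\varphi-\varphi|$. Theorem \ref{main} therefore shows
that the size of one step controls the error.

\begin{corollary}
For every $\varphi$ as above,
\[
\|V_{A_\varphi}-V\|+\|J_{A_\varphi}-V\|+\mathbf d(A_\varphi,S)^2
\le C\sup_{0<s<\bar s}|T\varphi(s)-\varphi(s)| .
\]
\end{corollary}

The curve $\varphi$ need not be concave or monotone, so the bound does not
depend on a numerical scheme preserving these properties. We do not claim that
the iteration converges, and we have not computed $C$.

\section{Perpetual American put with stochastic coefficients}\label{sec:put}

Let $Z=(\theta_t,\xi_t)$ be any diffusion as in Section \ref{sec:riesz}. Regard
$Y_t=K\e^{\xi_t}$ as a stock price under a pricing measure and $\theta_t$ as a
vector of factors, possibly correlated with the stock. By \eqref{f}, the model
has short rate $\kappa(\theta)$, dividend yield $q(\theta)$ and squared
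volatility $a_{dd}(\theta)$. The perpetual put with strike $K$ has price $Kv$.
The proof of Theorem \ref{main} used only (H), so it also gives the following.

\begin{thm}
Assume {\rm(H)}. Among the closed subsets $A$ of $\{Y\le K\}$ that are not
contained in $\{Y=K\}$, the exercise region $S$ is the only solution of
\[
K-K\e^\xi=\Et_z\int_0^\infty D_t\,\big(K\kappa(\theta_t)-q(\theta_t)Y_t\big)
1_A(Z_t)\,dt,\qquad z=(\theta,\xi)\in\partial A .
\]
Estimates {\rm(ii)} and {\rm(iii)} of Theorem \ref{main} hold with $R=K$,
$g=K\ell^+$, $V=Kv$, $V_A=Kv_A$ and $J_A=Kj_A$, distances being measured in
$z$.
\end{thm}

No monotonicity of the coefficients in $\theta$ is required, and $q$ may have
either sign. Models with degenerate or unbounded coefficients, such as
Heston's, do not satisfy (H).

\appendix
\section{Appendix}

\begin{proof}[{\bf A1} Proof of Lemma \ref{thin}]
Let $t\le1$. By (T5) and Fubini's theorem,
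\[
P_t1_E(\theta,\xi)\le Ct^{-d/2}\int\e^{-c|\theta'-\theta|^2/t}
\int 1_E(\theta',\xi')\,\e^{-c(\xi'-\xi)^2}d\xi'\,d\theta' .
\]
Summing over unit intervals shows that the inner integral is at most $Ch$.
Hence $P_t1_E\le Cht^{-1/2}$. For $t>1$ we get
$P_t1_E=P_{t-1}P_11_E\le Ch\,\e^{-\kappa_0(t-1)}$. Integration in $t$ proves
the first claim. If $|\phi|\le1$, then (T2) and Taylor's formula give
$\|\nabla G\phi\|\le2\|G\phi\|/s+Cs^{1/2}$ for all $s>0$. Minimizing over $s$
proves the second.
\end{proof}

\begin{proof}[{\bf A2} Proof of Proposition \ref{riesz}]
We use two facts from the general theory \cite[Chapter 3]{Sh}. First, $v$ is
the least excessive majorant of $\ell^+$ for $(P_t)$. Second, if $v$ is
continuous, then $D_tv(Z_t)$, stopped on entering $S$, is a martingale.

We begin with a semigroup form of the Lewy--Stampacchia inequality. Let
$\tilde\ell$ be a smooth function of $\xi$ that equals $\ell$ for $\xi\le0$, is
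negative for $\xi>0$ and is constant for $\xi\ge1$. Then
$N=\|L\tilde\ell\|<\infty$. Since $\tau=\infty$ is allowed, $\ell^+$ can be
replaced by $\tilde\ell$ in the definition of $v$. Dynkin's formula, the
inequality $\tilde\ell\le v$ and optional sampling give, for every $\tau$ and
$t>0$,
\[
\Et_z\big(D_\tau\tilde\ell(Z_\tau)\big)
\le\Et_z\big(D_{\tau\vee t}\tilde\ell(Z_{\tau\vee t})\big)+Nt
\le P_tv(z)+Nt .
\]
So $\phi_t=(v-P_tv)/t$ takes values in $[0,N]$. Also
$G\phi_t=t^{-1}\int_0^tP_sv\,ds\to v$ pointwise as $t\downarrow0$. Along a
sequence, $\phi_t$ converges weak$^*$ in $L^\infty$ to some $\phi$. Each
measure $G(z,\cdot)$ is finite and absolutely continuous, so $v=G\phi$.

By (T2), $v\in W^{2,2d}_{\rm loc}\cap C^{1,1/2}$, and $S$ is closed. By
ellipticity $Z$ reaches $\{\xi<0\}$ with positive probability, so $v>0$. Hence
$S=\{u=0\}\subseteq\{\xi<0\}$. The first and second derivatives of $u$ vanish
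almost everywhere on $\{u=0\}$ \cite[Lemma 7.7]{GT}. Thus $\phi=-Lv=f$ almost
everywhere on $S$. On a ball with closure in $S^c$, the martingale property
identifies $v$ with the solution of the Dirichlet problem for $L$. Thus
$\phi=0$ almost everywhere on $S^c$, and $v=v_S$.

Finally, let $\psi=\ell$ for $\xi\le-M$ and
$\psi=(1+\gamma)^{-1}\e^{-\gamma(\xi+M)}$ for $\xi\ge-M$. By the choice of $M$,
this bounded function is $C^{1,1}$. It is positive, and convex as a function of
$\e^\xi$, so $\psi\ge\ell^+$. By \eqref{gamma}, $L\psi\le0$. Applying (T1) to
$v-\psi$ in $S^c$ gives $v\le\psi$. Hence $\{\xi\le-M\}\subseteq S$.
\end{proof}

\begin{proof}[{\bf A3} Proof of Lemma \ref{sign}]
Put $w=u_A+\delta$. By assumption $w\ge0$ on $\R^d$ and $w\ge\e-1$ on
$\{\xi=1\}$. We first show that, for a constant $c_1>0$,
\begin{equation}\label{hopf}
w\ge-c_1f\qquad\text{on }\{\xi\le1\}.
\end{equation}
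Only the open set $O=\{f<0,\ \xi<1\}$ needs attention. There
$Lw=f1_{A^c}-\kappa\delta\le0$, and $\partial_\xi f=f-\kappa\le-\kappa_0$ by
\eqref{f}. For a large constant $N$, the function $\phi=\e^{-Nf}-1$ therefore
satisfies in $O$
\[
L\phi\ge\e^{-Nf}\big(\tfrac12\lambda\kappa_0^2N^2-CN-C\big)\ge0 .
\]
It is bounded on $\overline O$ and vanishes on $\partial O\cap\{\xi<1\}$. Hence
$c\phi\le w$ on $\partial O$ for a small constant $c$. By (T1),
$w\ge c\phi\ge-cNf$ in $O$, which proves \eqref{hopf}.

Now let $z\in\Hh$ with $u_A(z)\le\delta$, and suppose that
$f(z)\le\kappa_0/2$. For $0<s\le1$,
\[
f(z+se_d)=f(z)-\big(\kappa(z)-f(z)\big)(\e^s-1)\le f(z)-\kappa_0s/2 .
\]
Using \eqref{hopf}, $w\ge0$ and \eqref{basic}, we get
\[
c_1\big(\kappa_0s/2-f(z)\big)\le w(z+se_d)+w(z-se_d)
\le2w(z)+C_2s^{3/2}\le4\delta+C_2s^{3/2}
\]
with a constant $C_2$. Fix $s$ such that $C_2s^{1/2}\le c_1\kappa_0/8$, and put
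$\delta_0=c_1\kappa_0s/32$. Then $f(z)\ge f_0:=\kappa_0s/4$. This bound also
holds if $f(z)>\kappa_0/2$. The last assertion is the case $A=S$, $\delta=0$.
\end{proof}

\begin{proof}[{\bf A4} Proof of Proposition \ref{geom}]
The arguments are those of \cite{Al,Ca}, arranged so that the constants are
uniform on the unbounded boundary. Recall that $u\ge0$ is $C^1$, that
$S=\{u=0\}$, and that $Lu=f1_{S^c}$. In particular $\nabla u=0$ on $S$.

\emph{Upper bound.} Apply (T3) with centres in $S$. As $u$ is bounded on
$\{\xi\le2\}$, this gives $u\le C\dist(\cdot,S)^2$ on that half-space. Now (T4)
with $\rho=\min\{1,\dist(z,S)\}$ shows that $|\nabla^2u(z)|\le C$ for $z$ in
$O=S^c\cap\{\xi<1\}$.

\emph{Lipschitz boundary.} Put $\psi=\partial_\xi u-u$. The function
$1-\psi=v-\partial_\xi v$ is bounded and continuous, equals $1$ on $S$, and
satisfies $L(1-\psi)=0$ in $S^c$. By (T1), $\psi\ge0$. By (T1) in $\{\xi>0\}$
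and \eqref{gamma}, $1-\psi\le\e^{-\gamma\xi}$ there. Thus
\[
L\psi=-\kappa\le-\kappa_0\ \text{ in }O,\qquad \psi=0\ \text{ on }S,\qquad
\psi\ge1-\e^{-\gamma}\ \text{ on }\{\xi=1\}.
\]
Let $k<d$. The function $\partial_ku=\partial_kv$ is bounded and vanishes on
$S$. Differentiating $Lu=f$ and using the bound on $\nabla^2u$ gives
$|L\partial_ku|\le C$ in $O$. For a large constant $N$, (T1) applied to
$\pm\partial_ku-N\psi$ yields $|\partial_ku|\le N\psi$ in $O$. Since
$0\le\psi\le\partial_\xi u$, there is a constant $\Lambda$ such that
\[
\partial_\xi u\ge0,\qquad|\nabla_\theta u|\le\Lambda\,\partial_\xi u
\qquad\text{on }\{\xi\le1\}.
\]
In this half-space $u$ is therefore nondecreasing along every direction in the
cone $\mathcal C=\{(\vartheta,s):s\ge\Lambda|\vartheta|\}$. In particular
$S-\mathcal C\subseteq S$. With Proposition \ref{riesz}, this shows that $S$ is
the subgraph of a $\Lambda$-Lipschitz function $\beta$ with values in $[-M,0)$.

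\emph{Lower bound.} By Lemma \ref{sign} there is $\rho_0\in(0,1]$ such that
$f\ge f_0/2$ within distance $2\rho_0$ of $S$. Let
$z^*=(\theta,\beta(\theta)+s)\in\Hh$ with $s>0$, so that $s\le M$. Put
\[
\rho=s\min\Big\{\frac{\rho_0}M,\frac1{2+\Lambda}\Big\},\qquad
z=(\theta,\beta(\theta)+\rho).
\]
For a small constant $c$, the function $w(y)=u(y)-c|y-z|^2$ satisfies $Lw\ge0$
in $B(z,\rho)\setminus S$. It is positive at $z$ and nonpositive on $S$. By
(T1) there is a point $y$ with $|y-z|=\rho$ and $u(y)>c\rho^2$. The vertical
component of $z^*-y$ is at least $s-2\rho\ge\Lambda\rho$, and its horizontal
component has length at most $\rho$. So $z^*-y\in\mathcal C$, and
$u(z^*)\ge u(y)>c\rho^2$. Since $\rho$ is a fixed multiple of
$s\ge\dist(z^*,S)$, this completes the proof of \eqref{quad}.
\end{proof}

\end{document}
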